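\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{brunn}{Brunn's theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Marginals of product measures]{A short transport proof of the sharp bound for marginal densities of product measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Livshyts, Paouris and Pivovarov extended Ball's two bounds for sections of the cube to marginals of arbitrary bounded product densities. We give a short proof of their theorem in which both constants come from one change of variables in a Gaussian integral. The proof needs no Fourier analysis, no estimate for $\int|\sin t/t|^p\,dt$, no induction on the dimension, and no distinction between large and small coordinates. Beyond calculus and linear algebra, it uses only Brunn's theorem on parallel sections of a symmetric convex body.
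\end{abstract}

\maketitle

\section{Introduction}

The marginal of a probability density $f$ on $\R^n$ on a linear subspace $E$ is
\[
\pi_E(f)(x)=\int_{E^\perp}f(x+y)\,dy\qquad(x\in E).
\]
Let $P_E$ be the orthogonal projection onto $E$. We prove the main theorem of \cite{LPP}.

\begin{theorem}[Livshyts, Paouris, Pivovarov]\label{main}
Let $1\le k<n$ and let $E\subset\R^n$ be a $k$-dimensional subspace. Put $\gamma_i=\|P_Ee_i\|^2$, so that $\gamma_i\in[0,1]$ and $\sum_i\gamma_i=k$. For all bounded probability densities $f_1,\dots,f_n$ on $\R$, the product $f(x)=\prod_i f_i(x_i)$ satisfies
\[
\|\pi_E(f)\|_{L^\infty(E)}\le C_{n,k}\prod_{i=1}^n\|f_i\|_\infty^{\gamma_i},
\qquad
C_{n,k}=\min\Big\{\Big(\frac n{n-k}\Big)^{\frac{n-k}2},\ 2^{k/2}\Big\}.
\]
\end{theorem}

The statement in \cite{LPP} asserts that suitable exponents, depending only on $E$, exist. Here one explicit choice serves for both constants.

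\subsection*{Previous proofs}
For the uniform density on the unit cube, the theorem consists of Ball's bounds for sections of codimension $k$ \cite{Ball86,Ball89}. For $k=1$, Rogozin \cite{Rogozin} reduced general densities to the cube. For all $k$ and densities bounded by one, Rudelson and Vershynin \cite{RV} proved a bound $C^k$ with an absolute constant $C$.

The proof in \cite{LPP} reduces to boxes by the rearrangement inequality of Rogers \cite{Rogers} and Brascamp--Lieb--Luttinger \cite{BLL}, and then follows Ball. The first constant comes from the Brascamp--Lieb inequality. The difficult constant is $2^{k/2}$, and it takes two separate arguments. If some $\gamma_i$ exceeds $1/2$, one projects and inducts on the dimension. Otherwise one combines Fourier inversion, the Brascamp--Lieb inequality, and Ball's delicate integral inequality
\begin{equation}\label{sinc}
\frac1\pi\int_\R\Big|\frac{\sin t}t\Big|^p\,dt\le\sqrt{2/p}\qquad(p\ge2).
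\end{equation}
Other proofs of \eqref{sinc} are given in \cite{NP,MR}. Madiman, Melbourne and Xu \cite{MMX} gave another route to the theorem, through a multidimensional Rogozin inequality. It reduces the problem to uniform variables, and the slicing estimates are still needed.

There are two recent advances. Tang and Tkocz \cite{TT1,TT2} found simple Fourier-free proofs for the cube when $k=1$. They compare the section with a first moment, use Schur-convexity of that moment, and treat a large coordinate separately. Vu Khac Ky \cite{Ky} determined the maximal sections of the cube in all dimensions and, through \cite{MMX}, the best constant for marginals. This improves $C_{n,k}$ when $k>n/2$ and $n-k$ does not divide $n$. The proof is much longer, involving a quantitative Brascamp--Lieb inequality, an analysis of maximizers and a finite rational verification. We do not recover that improvement.

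\subsection*{What is new}
The new contribution is a direct proof of the bound $2^{k/2}$, for all $k$ at once. We apply the Gaussian quantile function to each coordinate of a point in a section of a box, and project back to the subspace of the section. We then expand the Jacobian by the Cauchy--Binet formula. After multiplication by the Gaussian density, each term contains exactly $k$ copies of one even unimodal function $J$. By Brunn's theorem, each copy contributes at least
\[
\int J=\int_\R e^{-2\pi s^2}\,ds=\frac1{\sqrt2}.
\]
This Gaussian integral replaces the Fourier argument, inequality \eqref{sinc}, the case distinction and the induction. I know of no earlier Fourier-free proof of the bound $2^{k/2}$ for all $n$ and $k$, even for the cube.

The ingredients are classical. The map is of the kind introduced by Barthe \cite{Barthe} to prove the Brascamp--Lieb inequality, and our derivation of the first constant is his argument in a special case. Barthe's map and its Cauchy--Binet expansion are also used in \cite{Ky}, to estimate the Brascamp--Lieb deficit. For the second constant we drop Barthe's weights and integrate the expansion term by term, instead of bounding it pointwise by a geometric mean. Lemma~\ref{mean} is a peakedness comparison in the spirit of Kanter \cite{Kanter}; a one-coordinate comparison of this kind is used for second moments in \cite{TT2}. The passage from boxes to densities follows \cite{LPP} and the sliding argument of \cite{BLL}. All these steps are proved in full below.

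\section{Notation and tools}

Put $H=E^\perp$ and $d=n-k$. Let $P$ be the orthogonal projection onto $H$, and let $\beta_i=\|Pe_i\|^2=1-\gamma_i$, so that $\sum_i\beta_i=d$. We write $\vol_m$ for $m$-dimensional volume (counting measure if $m=0$), $\vol$ for $\vol_d$, and $|A|$ for the measure of $A\subset\R$. We use the convention $0^0=1$. For $z\in(0,\infty)^n$ let
\[
K(z)=\{x\in H:\ |x_i|<z_i/2\text{ for all }i\}.
\]

The only geometric result we quote is the following.

\begin{brunn}
Let $Q=-Q$ be a bounded open convex set in a Euclidean space, $L$ an $m$-dimensional linear subspace, and $c$ a vector. Then $t\mapsto\vol_m(Q\cap(L+tc))$ is even, and is nonincreasing on $[0,\infty)$.
\end{brunn}

It is immediate from the Brunn--Minkowski inequality \cite{Gardner}: for $0\le s\le t$, the section at $s$ contains a convex combination of the sections at $t$ and $-t$, which have equal volume.

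\subsection*{A determinant}
Let $U$ be an $n\times d$ matrix whose columns form an orthonormal basis of $H$. For a $d$-element set $S\subset\{1,\dots,n\}$, let $p_S$ be the square of the minor of $U$ with rows in $S$. By the Cauchy--Binet formula, the map $P\diag(t)\colon H\to H$ has determinant
\[
D(t)=\det\big(U^{\mathsf T}\diag(t)\,U\big)=\sum_S p_S\prod_{i\in S}t_i .
\]
At $t=(1,\dots,1)$ we have $D=1$ and $\partial_iD=\operatorname{tr}(U^{\mathsf T}e_ie_i^{\mathsf T}U)=\beta_i$. Thus $\sum_Sp_S=1$ and $\sum_{S\ni i}p_S=\beta_i$, and the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{amgm}
D(t)\ge\prod_{i=1}^n t_i^{\beta_i}\qquad(t_1,\dots,t_n\ge0).
\end{equation}

\subsection*{The Gaussian quantile}
Let $T\colon(-\frac12,\frac12)\to\R$ be the inverse of $s\mapsto\int_0^se^{-\pi v^2}dv$. It is smooth, odd and strictly increasing. Put $J=e^{-\pi T^2}$. Then $J$ is even, decreases from $1$ to $0$ on $[0,\frac12)$, and satisfies $T'=1/J$. The substitution $s=T(u)$, $du=e^{-\pi s^2}ds$, gives
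\begin{equation}\label{root2}
\int_{-1/2}^{1/2}J(u)\,du=\int_\R e^{-2\pi s^2}\,ds=2^{-1/2}.
\end{equation}

\section{Sections of boxes}

\begin{lemma}\label{mean}
For every $z\in(0,\infty)^n$ and every set $I$ of $k$ indices,
\[
\int_{K(z)}\prod_{i\in I}J(x_i/z_i)\,dx\ge2^{-k/2}\vol K(z).
\]
\end{lemma}

\begin{proof}
We claim that replacing one $z_i$ by $rz_i$, where $0<r\le1$, leaves at least the fraction $r$ of the volume of $K(z)$. This is trivial if $x_i$ vanishes on $H$. Otherwise Brunn's theorem, applied in $H$, shows that $w(t)=\vol_{d-1}\{x\in K(z):x_i=t\}$ is a nonincreasing function of $|t|$. Hence
\[
\int_{-rz_i/2}^{rz_i/2}w\ \ge\ r\int_{-z_i/2}^{z_i/2}w .
\]
Up to a common factor these integrals are the new and the old volume, which proves the claim.

For $0<s<1$ the set $\{J>s\}$ is a centred open interval of some length $r(s)\in(0,1]$, and $\int_0^1r(s)\,ds=2^{-1/2}$ by \eqref{root2}. Write $J=\int_0^1\mathbf 1_{\{J>s\}}\,ds$ in each factor, and apply the claim to the indices of $I$ in turn:
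\begin{align*}
\int_{K(z)}\prod_{i\in I}J(x_i/z_i)\,dx
&=\int_{(0,1)^I}\vol\{x\in K(z):|x_i|<r(s_i)z_i/2\text{ for }i\in I\}\,ds\\
&\ge\vol K(z)\int_{(0,1)^I}\prod_{i\in I}r(s_i)\,ds=2^{-k/2}\vol K(z).\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{box}
For every $z\in(0,\infty)^n$ we have $\vol K(z)\le C_{n,k}\prod_iz_i^{\beta_i}$.
\end{proposition}

\begin{proof}
Write $K=K(z)$ and $J_i=J(x_i/z_i)$. Take numbers $a_i\ge0$, with $a_i>0$ whenever $\beta_i>0$, and define
\[
\Psi\colon K\to H,\qquad \Psi(x)=P\Big(\sum_{i=1}^na_iT(x_i/z_i)\,e_i\Big).
\]
This smooth map is injective. Indeed, distinct points $x,y\in K$ differ in some coordinate, and that coordinate has $\beta_i>0$ because $x-y\in H$. Since $T$ is strictly increasing,
\[
\langle\Psi(x)-\Psi(y),x-y\rangle=\sum_ia_i\big(T(x_i/z_i)-T(y_i/z_i)\big)(x_i-y_i)>0 .
\]
Since $T'=1/J$, the Jacobian of $\Psi$ is $D(t)$ with $t_i=a_i/(z_iJ_i)$, which is positive by \eqref{amgm}. Since $P$ does not increase norms, $e^{-\pi\|\Psi(x)\|^2}\ge\prod_iJ_i^{a_i^2}$. Changing variables, we obtain
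\begin{equation}\label{key}
1\ \ge\ \int_{\Psi(K)}e^{-\pi\|y\|^2}\,dy\ \ge\
\int_K D\Big(\frac{a_1}{z_1J_1},\dots,\frac{a_n}{z_nJ_n}\Big)\prod_{i=1}^nJ_i^{a_i^2}\,dx .
\end{equation}
Each of the two constants comes from one choice of the $a_i$.

\smallskip
\emph{Take $a_i=\sqrt{\beta_i}$.} Apply \eqref{amgm} to the integrand in \eqref{key}. The factors $J_i$ cancel, leaving
\[
1\ge\vol K\,\prod_i\beta_i^{\beta_i/2}z_i^{-\beta_i}
\ge\Big(\frac dn\Big)^{d/2}\vol K\,\prod_iz_i^{-\beta_i}.
\]
The last step is $\sum_i\beta_i\log\beta_i\ge d\log(d/n)$, which holds by convexity of $t\log t$.

\smallskip
\emph{Take $a_i=1$.} Expand $D$ in \eqref{key}. In the term indexed by $S$, the factors $J_i$ with $i\in S$ cancel and the other $k$ remain. By Lemma~\ref{mean} and then \eqref{amgm},
\begin{align*}
1&\ge\sum_Sp_S\prod_{i\in S}z_i^{-1}\int_K\prod_{i\notin S}J_i\,dx\\
&\ge2^{-k/2}\vol K\cdot D(z_1^{-1},\dots,z_n^{-1})
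\ \ge\ 2^{-k/2}\vol K\,\prod_iz_i^{-\beta_i}.\qedhere
\end{align*}
\end{proof}

\section{From boxes to densities}

\begin{lemma}\label{sets}
For all Borel sets $A_1,\dots,A_n\subset\R$ of finite measure,
\[
\vol\big(H\cap(A_1\times\dots\times A_n)\big)\le C_{n,k}\prod_i|A_i|^{\beta_i}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the left side by $\vol K(z)$ whenever $z_i>|A_i|$ for all $i$; we then apply Proposition~\ref{box} and let $z_i\downarrow|A_i|$. Enlarge each $A_i$ to a nonempty open set of measure less than $z_i$. By monotone convergence, we may assume that each $A_i$ is a finite union of disjoint bounded open intervals.

For $t\in[0,1]$, form $A_i(t)$ by translating each interval of $A_i$ so that its midpoint $m$ moves to $tm$. Let $\tau$ be the least $t$ at which, for every $i$, these open intervals are still pairwise disjoint. The set $\prod_iA_i$ is a disjoint union of open boxes $Q+c$ with $Q=-Q$, and $\prod_iA_i(\tau)$ is the disjoint union of the corresponding boxes $Q+\tau c$. By Brunn's theorem,
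\[
\vol\big(H\cap(Q+c)\big)=\vol\big(Q\cap(H-c)\big)\le\vol\big(Q\cap(H-\tau c)\big)=\vol\big(H\cap(Q+\tau c)\big).
\]
So replacing all the $A_i$ by the $A_i(\tau)$ preserves their measures and does not decrease the left side.

If $\tau>0$, two intervals of some $A_i(\tau)$ share an endpoint. Add that point, which merges them, and repeat the procedure. The total number of intervals drops each time, so eventually $\tau=0$. Then each $A_i(0)$ is a single centred interval of length less than $z_i$, and $H\cap\prod_iA_i(0)\subset K(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M_i=\|f_i\|_\infty$. Changing the $f_i$ on null sets changes $\pi_E(f)$ only on a null set, so we may assume that $f_i$ is Borel and $0\le f_i\le M_i$ everywhere. Fix $x\in E$ and put $A_{i,s}=\{u\in\R:f_i(x_i+u)>s\}$ for $s>0$. Then
\[
f_i(x_i+u)=\int_0^{M_i}\mathbf 1_{A_{i,s}}(u)\,ds,\qquad\int_0^{M_i}|A_{i,s}|\,ds=1 .
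\]
By Fubini's theorem, Lemma~\ref{sets}, and Jensen's inequality for the concave functions $t^{\beta_i}$,
\begin{align*}
\pi_E(f)(x)&=\int_0^{M_1}\!\!\cdots\int_0^{M_n}\vol\big(H\cap(A_{1,s_1}\times\dots\times A_{n,s_n})\big)\,ds_n\cdots ds_1\\
&\le C_{n,k}\prod_{i=1}^n\int_0^{M_i}|A_{i,s}|^{\beta_i}\,ds
\ \le\ C_{n,k}\prod_{i=1}^nM_i^{1-\beta_i}.
\end{align*}
Since $1-\beta_i=\gamma_i$, the theorem is proved.
\end{proof}

\begin{remark}
For the section $K$ of the unit cube by a hyperplane $\theta^\perp$ with $\|\theta\|=1$, the weight of the set $S$ that omits $i$ is $p_S=1-\beta_i=\theta_i^2$. Our proof of Ball's cube slicing theorem is then the single line
\[
1\ \ge\ \sum_{i=1}^n\theta_i^2\int_KJ(x_i)\,dx\ \ge\ \frac{\vol K}{\sqrt2},
\]
by \eqref{key} and Lemma~\ref{mean}. One can also see why nothing is lost at Ball's extremal sections of the unit cube, $H=\{x_1=x_2,\dots,x_{2k-1}=x_{2k}\}$ with $k\le n/2$. There $x\mapsto(T(x_i))_i$ already maps $K$ onto $H$, so \eqref{key} with $a_i=1$ is an equality. Moreover, if $p_S>0$, the $k$ coordinates outside $S$ of a uniform point of $K$ are independent and uniform, so Lemma~\ref{mean} is an equality for them as well.
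\end{remark}

\begin{thebibliography}{99}

\bibitem{Ball86} K. Ball, \emph{Cube slicing in $\R^n$}, Proc. Amer. Math. Soc. \textbf{97} (1986), 465--473.

\bibitem{Ball89} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Barthe} F. Barthe, \emph{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. \textbf{134} (1998), 335--361.

\bibitem{BLL} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \emph{A general rearrangement inequality for multiple integrals}, J. Funct. Anal. \textbf{17} (1974), 227--237.

\bibitem{Gardner} R. J. Gardner, \emph{The Brunn--Minkowski inequality}, Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem{Kanter} M. Kanter, \emph{Unimodality and dominance for symmetric random vectors}, Trans. Amer. Math. Soc. \textbf{229} (1977), 65--85.

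\bibitem{Ky} Vu Khac Ky, \emph{Maximal sections of the cube}, arXiv:2611.30144 (2026).

\bibitem{LPP} G. Livshyts, G. Paouris and P. Pivovarov, \emph{On sharp bounds for marginal densities of product measures}, Israel J. Math. \textbf{216} (2016), 877--889; arXiv:1507.07949.

\bibitem{MMX} M. Madiman, J. Melbourne and P. Xu, \emph{Rogozin's convolution inequality for locally compact groups}, arXiv:1705.00642 (2017).

\bibitem{MR} J. Melbourne and C. Roberto, \emph{Transport-majorization to analytic and geometric inequalities}, J. Funct. Anal. \textbf{284} (2023), 109717.

\bibitem{NP} F. Nazarov and A. Podkorytov, \emph{Ball, Haagerup, and distribution functions}, Complex Analysis, Operators, and Related Topics, Oper. Theory Adv. Appl. 113, Birkh\"auser, 2000, 247--267.

\bibitem{Rogers} C. A. Rogers, \emph{A single integral inequality}, J. London Math. Soc. \textbf{32} (1957), 102--108.

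\bibitem{Rogozin} B. A. Rogozin, \emph{An estimate for the maximum of the convolution of bounded densities}, Theory Probab. Appl. \textbf{32} (1987), 48--56.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{Small ball probabilities for linear images of high-dimensional distributions}, Int. Math. Res. Not. (2015), no.~19, 9594--9617.

\bibitem{TT1} C. Tang and T. Tkocz, \emph{Szarek and Ball made simple}, arXiv:2610.28384 (2026).

\bibitem{TT2} C. Tang and T. Tkocz, \emph{Cube slicing from within}, arXiv:2612.16009 (2026).

\end{thebibliography}

\end{document}
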